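\documentclass[a4paper,oneside,openany]{amsbook}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\thechapter}{\Roman{chapter}}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Ptn}{\mathcal{P}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\prep}{\mathrm{prep}}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\rp}{rp}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
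\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Cancellation of Crossing Forests and a Short Proof of the
Epstein-Glaser Forest Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{\textsc{Zusammenfassung}}\end{center}
Wir geben einen kurzen Beweis der Waldformel f\"ur die minimal subtrahierte
Epstein-Glaser-Renormierung. W\"alder, die eine kausale Zerlegung der
Vertexmenge kreuzen, heben sich in Gruppen von h\"ochstens vier Termen auf.
Daraus folgen Kausalit\"at und die Lokalit\"at der Gegenterme.

\bigskip
\begin{center}\textbf{\textsc{Abstract}}\end{center}
We give a short proof of Keller's forest formula for Epstein-Glaser
renormalization with minimal subtraction. The forests which cross a causal
splitting of the vertices cancel in groups of at most four, by Cauchy's
theorem. This one cancellation gives both the causality of the renormalized
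time-ordered products and the locality of the counterterms. It needs no
induction over the order, no previously constructed $\Sm$-matrix, and no appeal
to the main theorem of renormalization.

\tableofcontents

\chapter*{Introduction}

\begin{flushright}
\emph{mi ritrovai per una selva oscura}\\
\emph{Dante: Inferno I}
\end{flushright}

The subtraction procedure of Bogoliubov, Parasiuk and Hepp \cite{BP57,Hep66} is
a recursion, and so is the causal construction of Epstein and Glaser
\cite{EG73}. Zimmermann replaced the first by a closed sum over forests
\cite{Zim69}. Forests in the causal setting were discussed by Gracia-Bond\'ia
and Lazzarini \cite{GBL00}, and the formula which concerns us here is the main
result of Keller's thesis \cite[Sec.~VI.3]{Kel10}. Give each pair of vertices of
a graph $\Gamma$ its own regularization parameter. For a set $I$ of vertices let
$R_I$ identify the parameters inside $I$ and take minus the principal part in
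their common value. Then
\[
t_\Gamma^{\ren}=\sum_{U}\Big(\prod_{I\in U}R_I\Big)t_\Gamma ,
\]
summed over all families $U$ of nested or disjoint vertex sets, is a finite
regularization of the amplitude $t_\Gamma$. The absence of poles is easy to see,
since the sum has a factor $1-\pp$ on the left. The substance of the theorem is
that the result is a renormalization: the counterterms are local, and the limit
solves the Epstein-Glaser recursion.

Keller derives this from the main theorem of renormalization \cite{BDF09}. He
expands the action of the renormalization group by Fa\`a di Bruno's formula,
extracts a recursion for the counterterms, and shows by induction that the
forests solve it. The later version by D\"utsch, Fredenhagen, Keller and Rejzner
\cite{DFKR14} indexes forests by subsets, as above. It starts from an
$\Sm$-matrix already constructed by the Epstein-Glaser method and again uses the
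main theorem to reach the recursion. G\'er\'e, Hack and Pinamonti \cite{GHP15}
carry the formula to curved spacetimes, where they analyze the poles with Euler
operators. Epstein, Hofmann and Prinz \cite{EHP25} obtain causal factorization
for a different scheme from a Birkhoff decomposition and the Rota-Baxter
identity.

The aim of this work is to read the theorem off the formula itself. Suppose that
the vertices in $A$ are later than those in the complement $B$. Call a set
\emph{crossing} if it meets both, and let $I$ be a minimal crossing member of a
forest. The sets $I\cap A$ and $I\cap B$ can be added to the forest or removed
from it freely, and the resulting terms cancel:
\[
R_I\,(1+R_{I\cap A})(1+R_{I\cap B})\,(\cdots)\,t_\Gamma=0 ,
\]
where the dots stand for the smaller subtractions inside $I$. The reason is that
the amplitude has three factors, belonging to $A$, to $B$, and to the lines
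between them. The two brackets remove the poles of the first two factors, and
the third has none, so nothing is left for $R_I$ to subtract. The forests which
survive are pairs of a forest of $A$ and a forest of $B$, which is causality. No
forest containing the whole vertex set survives, which is locality.

Several ingredients are old. Sorting forests into classes that sum to products
of factors $1+R$ goes back to Zimmermann's convergence proof. It is used for
minimal subtraction by Breitenlohner and Maison \cite{BM77}, and appears as
``forest intervals'' in \cite{Hai17}. There the classes depend on an ordering of
scales and serve to estimate an integral. Here they depend on one splitting of
the vertices and sum to zero exactly. Independent parameters for the lines are
due to Speer \cite{Spe68}. Deducing causality from a factorization property of
the subtraction is the strategy of Dang \cite{Dan15} and Dang and Zhang
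\cite{DZ17}, who subtract with a multivariate projection instead of a forest
sum. The contribution of the present work is the cancellation above and the
proof that results from it.

Chapters~\ref{ch:prelim} and~\ref{ch:dimreg} construct the regularized
amplitude. They contain nothing essentially new, cf.\ \cite{DFKR14,NST14,Dan15},
and are included so that no result of \cite{Kel10} or \cite{DFKR14} has to be
assumed. Chapter~\ref{ch:ms} defines the terms of the formula. The proof proper
consists of Lemma~\ref{lem:cancel} and Theorem~\ref{thm:main} in
Chapter~\ref{ch:ff}. The rest of that chapter translates the result to
functionals and to Keller's chains of partitions. In the latter form one sign
convention needs care, see Remark~\ref{rem:sign}.

As in \cite{Kel10}, the field is scalar, the interactions are arbitrary local
functionals of compact support, possibly with derivatives, and all statements
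hold order by order in $\hbar$. The adiabatic limit is not considered.

\chapter{Mathematical Preliminaries: Products and Complex Powers}
\label{ch:prelim}

We fix notation and prove two standard facts about distributions. Let $\M$ be
Minkowski space of dimension $d\ge2$, with $x^2=(x^0)^2-\mathbf{x}^2$. A graph
$\Gamma$ has a set $V$ of $n$ vertices and a finite set $E$ of lines, without
tadpoles. For a line $e$, $x_e$ is the difference of the positions of its ends.
For $I\subset V$, $\Gamma_I$ consists of $I$ and all lines between its elements.

A translation invariant distribution on $\M^V$ is identified with a distribution
on $\mathbb{R}^N$, $N=d(n-1)$, so that the thin diagonal becomes the origin. Its
scaling degree $\sd u$ is the infimum of all $\sigma$ with
$\rho^\sigma u(\rho\,\cdot)\to0$ as $\rho\downarrow0$. A distribution supported
at the origin is a finite combination of derivatives of $\delta$
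\cite[Thm.~2.3.4]{Hor03}; if the highest order is $k$, its scaling degree is
$N+k$.

A family of distributions is holomorphic if it is so on every test function. By
the Banach-Steinhaus theorem such a family is locally equicontinuous. Hence
Cauchy integrals, tensor products, and pairings with holomorphic families of
test functions may be handled as for scalar functions.

\section{Causal Splittings}

A \emph{splitting} is a decomposition $V=A\,\dot\cup\,B$ into non-empty sets.
With $\overline{\mathcal V^-}$ the closed backward light cone, put
\[
\Omega_{AB}=\{x\in\M^V:\ x_i-x_j\notin\overline{\mathcal V^-}
\text{ for all } i\in A,\ j\in B\}.
\]
These open sets cover the complement of the thin diagonal, cf.\ \cite{BF00}.
Indeed, if the $x_i$ are not all equal, choose one with maximal time coordinate
and let $A$ be the set of vertices located at that point.

Consider functions $h$, holomorphic on $\mathbb{C}\setminus(-\infty,0]$, such
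that each derivative is $O(|s|^{-k})$ for some $k$ on bounded parts of this
domain. For $\eta>0$ put
\[
W_\eta(x)=h\big(\mathbf{x}^2-(x^0-i\eta)^2\big).
\]
The following is a version of Theorem~0 of \cite{EG73}.

\begin{lem}[Product across a Splitting]\label{lem:product}
Let $w_\eta$ be a finite product of derivatives of such functions $W_\eta$,
evaluated at differences $x_i-x_j$ with $i\in A$, $j\in B$. For each
$f\in\D(\M^V)$ there is a test function $g$ such that
\begin{equation}\label{eq:product}
\langle w\cdot(u\otimes v),f\rangle
:=\lim_{\eta\downarrow0}\langle w_\eta\,(u\otimes v),f\rangle
=\langle u\otimes v,g\rangle
\end{equation}
for all translation invariant $u\in\D'(\M^A)$ and $v\in\D'(\M^B)$. If the
functions $h$ depend holomorphically on parameters, with locally uniform bounds,
then $g$ is holomorphic in these parameters.
\end{lem}

\begin{proof}
Let $\tau$ be the time of one vertex of $A$. Measure the other times in $A$
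relative to $\tau$, and call the remaining coordinates $y$. Then $u\otimes v$
does not depend on $\tau$, and $w_\eta$ is a holomorphic function of
$\tau-i\eta$. Put $g_\eta(y)=\int w_\eta f\,d\tau$. Integration by parts gives
\[
\partial_\eta^{\,j}g_\eta=\int w_\eta\,(i\partial_\tau)^jf\,d\tau .
\]
Since $|\mathbf{x}^2-(x^0-i\eta)^2|\ge\eta^2$, this is $O(\eta^{-k})$ with $k$
independent of $j$. Taking $j=k+2$ and integrating back in $\eta$, we see that
$g_\eta$ converges as $\eta\downarrow0$. The same argument applies to every
$y$-derivative, locally uniformly in the parameters. So $g_\eta\to g_0$ in $\D$,
and we take $g=\chi(\tau)g_0(y)$ with $\chi\in\D(\mathbb{R})$, $\int\chi=1$.
\end{proof}

\section{Complex Powers}

A set $C$ of lines is \emph{connected} if it is non-empty and forms a connected
graph together with its ends. We say that a family has poles only on certain
hyperplanes if, locally in the parameters, a finite product of their affine
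equations makes it holomorphic.

\begin{lem}[Continuation]\label{lem:powers}
For any graph $G$ the continuous function
\[
p_G=\prod_{e}(-x_e^2+i0)^{\lambda_e},\qquad\Re\lambda_e>0,
\]
continues to a meromorphic family of distributions for all complex $\lambda_e$.
It is translation invariant and homogeneous of degree $D=2\sum_e\lambda_e$. It
has poles only on hyperplanes $2\sum_{e\in C}\lambda_e\in\mathbb{Z}$ with $C$
connected.
\end{lem}

\begin{proof}
We use induction on the number of vertices. One vertex gives $p_G=1$, and a
disconnected graph gives a tensor product, so let $G$ be connected. On
$\Omega_{AB}$ we have $p_G=w\cdot(p_{G_A}\otimes p_{G_B})$, where $w$ is built
from $h(s)=s^{\lambda_e}$ for the lines joining $A$ to $B$. By
Lemma~\ref{lem:product} this continues $p_G$ on $\Omega_{AB}$. The continuations
agree on overlaps by the identity theorem, so $p_G$ is continued on
$\mathbb{R}^N\setminus\{0\}$.

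Take $\chi\in\D(\mathbb{R}^N)$ equal to $1$ near $0$, and put
$\psi=-x\cdot\partial\chi$. Then $\chi(x)=\int_0^1\psi(x/\rho)\,d\rho/\rho$ for
$x\ne0$. For $\Re\lambda_e>0$ homogeneity gives
\[
\langle p_G,f\rangle=\langle p_G,(1-\chi)f\rangle
+\int_0^1\rho^{D+N-1}\,\langle p_G,\psi f(\rho\,\cdot)\rangle\,d\rho .
\]
Both brackets on the right involve $p_G$ only away from the origin, and the
second is smooth in $\rho\in[0,1]$. Its Taylor expansion at $\rho=0$ continues
the integral, with new poles only where $D+N$ is a non-positive integer.
Homogeneity and translation invariance persist by the identity theorem.
\end{proof}

\chapter{Dimensional Regularization in Position Space}\label{ch:dimreg}

In this chapter we define the amplitudes to which the forest formula is applied,
and record their causality and scaling.

\section{The Regularized Amplitude}

For even $d$ the regularized Feynman propagator of \cite[Ch.~III]{Kel10} is
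$H_F^\zeta(x)=h^\zeta(-x^2+i0)$, where $\nu=\frac{d+\zeta}{2}-1$ and
\[
h^\zeta(s)=\frac{(-1)^{\frac d2-1}m^{d-2}}{(2\pi)^{d/2}}\,
\frac{\pi\,(m\sqrt s)^{-\nu}}{2\sin(\pi\zeta/2)}
\Big[\Big(\frac m\mu\Big)^{\zeta}I_{-\nu}(m\sqrt s)-I_\nu(m\sqrt s)\Big].
\]
We need only two properties. First, the Bessel series shows that
\begin{equation}\label{eq:h}
h^\zeta(s)=s^{-\nu}a(\zeta,s)+b(\zeta,s),
\end{equation}
with $a,b$ entire in $s$ and holomorphic in $\zeta$ except for poles at
integers. Second, $h^\zeta$ has no pole at $\zeta=0$, because $I_{-k}=I_k$ for
integer $k$. The Hadamard function in odd dimensions has the same two
properties, with $b=0$. The bounds required in Lemma~\ref{lem:product} follow
from \eqref{eq:h}, near $\zeta=0$ by the maximum principle. At $\zeta=0$ the
boundary value of $W_\eta$ is the Hadamard two point function which defines the
product $\star$.

To allow derivative couplings, let each line carry a multiindex $\alpha_e$, and
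put
\[
\sigma_\Gamma=\sum_{e\in E}(d-2+|\alpha_e|),\qquad
\dv\Gamma=\sigma_\Gamma-N .
\]
Let $\bz=(\zeta_{ij})$ consist of one parameter for each pair of vertices, and
write $\zeta_e=\zeta_{ij}$ if $e$ joins $i$ and $j$. For non-integer parameters
with sufficiently negative real parts,
\[
t_\Gamma(\bz)=\prod_{e\in E}(\partial^{\alpha_e}H_F^{\zeta_e})(x_e)
\]
is a product of continuous functions. We abbreviate $t_I=t_{\Gamma_I}$.

\begin{prop}[Regularized Amplitude]\label{prop:amp}
The family $t_\Gamma$ continues meromorphically to all $\bz$, with poles only on
hyperplanes $\sum_{e\in C}\zeta_e\in\mathbb{Z}$, $C$ connected. It has the
following properties.
\begin{description}
\item[{[C] Causality}] On $\Omega_{AB}$ we have
$t_\Gamma=w_{AB}\cdot(t_A\otimes t_B)$ in the sense of \eqref{eq:product}. Here
$w_{AB}$ depends only on the $\zeta_{ij}$ with $i\in A$, $j\in B$, and the test
function $g$ is holomorphic in these parameters near $0$.
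\item[{[P] Power Counting}] For each $\sigma>\sigma_\Gamma$ there is a
neighborhood of $\bz=0$ in which $\rho^\sigma t_\Gamma(\bz)(\rho\,\cdot)\to0$ as
$\rho\downarrow0$, uniformly on compact sets that avoid the polar hyperplanes.
\end{description}
\end{prop}

\begin{proof}
By \eqref{eq:h} and the Leibniz rule, $t_\Gamma$ is a finite sum of terms
$c\,q\,p_G$. Here $G$ arises from $\Gamma$ by deleting lines,
$\lambda_e\in\frac12(\mathbb{Z}-\zeta_e)$, and $q$ is a monomial in $x$. The
factor $c$ is smooth in $x$ and has poles only where some $\zeta_e$ is an
integer. Lemma~\ref{lem:powers} gives the continuation and the position of the
poles.

A line of $G$ contributes $2-d-\zeta_e-k$, with $0\le k\le|\alpha_e|$, to the
degree of homogeneity of $q\,p_G$. The real part of this degree is thus at least
$-\sigma_\Gamma-\sum_e|\zeta_e|$, which proves [P].

Outside $\overline{\mathcal V^-}$ the Feynman and the Hadamard boundary values
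of $h^\zeta$ agree. So [C] is an identity of functions for very negative
parameters, with $w_{AB}$ the product over the lines joining $A$ to $B$. It
continues to all $\bz$ by Lemma~\ref{lem:product}.
\end{proof}

\begin{rem}
In \cite[Sec.~IV.2]{Kel10} the amplitude is defined by expanding in $m^2$ and
choosing, at each Epstein-Glaser step, the unique extension which keeps the
degrees of homogeneity. Our $t_\Gamma$ satisfies [C], and its Taylor
coefficients in $m^2$ are finite sums of the homogeneous distributions $q\,p_G$.
It is therefore the same amplitude.
\end{rem}

\section{The Time-Ordered Product}

The regularized $n$-fold time-ordered product of local functionals $F_i$ is the
continuation of
\begin{equation}\label{eq:T}
\Sm^{(n)}_{\bz}(F_1,\dots,F_n)(\varphi)=
\exp\Big(\hbar\sum_{i<j}\Big\langle H_F^{\zeta_{ij}},
\frac{\delta^2}{\delta\varphi_i\,\delta\varphi_j}\Big\rangle\Big)
\prod_iF_i(\varphi_i)\Big|_{\varphi_i=\varphi}.
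\end{equation}
The derivatives of a local functional are finite sums of derivatives of $\delta$
in the relative coordinates, multiplied by test functions. Hence, for fixed
$\varphi$, each order in $\hbar$ of \eqref{eq:T} is a finite sum of terms
\begin{equation}\label{eq:terms}
\langle t_\Gamma(\bz),f_1\otimes\dots\otimes f_n\rangle .
\end{equation}
Here $\supp f_i\subset\supp F_i$, and $f_i(x)$ depends only on the jet of
$\varphi$ at $x$. For an isolated vertex, $f_i$ is instead any test function
with integral $F_i(\varphi)$. With all parameters equal to $\zeta$,
\eqref{eq:T} is the product $\Sm^{(n)}_{\mu,\zeta}$ of \cite{Kel10}. The
subtractions act linearly and on the parameters only, so it suffices to study
them on $t_\Gamma$.

\chapter{Minimal Subtraction}\label{ch:ms}

Following \cite{Kel10}, we express nested principal parts as nested Cauchy
integrals. We first check that the integrals exist.

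\section{Forests}

\begin{defn}[Forest]
A \emph{forest} $U$ of $V$ is a possibly empty set of subsets of $V$, each with
at least two elements, any two of which are nested or disjoint. It is
\emph{full} if $V\in U$, and \emph{normal} otherwise.
\end{defn}

Attach a complex variable $\xi_I$ to each $I\in U$. Let $I^+$ be the smallest
member strictly containing $I$; if there is none, read $\xi_{I^+}=\zeta$. Give
each pair of vertices the variable of the smallest member containing it, or
$\zeta$ if there is none. Call the resulting set of parameters $\bx^U$.

\begin{lem}[Nested Holomorphy]\label{lem:nested}
The regularized amplitudes have the following property.
\begin{description}
\item[{[N]}] There is $\epsilon\in(0,1)$ such that, for every forest $U$,
$t_\Gamma(\bx^U)$ is holomorphic on
\begin{equation}\label{eq:domain}
0<|\zeta|<\epsilon,\qquad0<|\xi_I|<\epsilon\,|\xi_{I^+}|\quad(I\in U),
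\end{equation}
and bounded there after multiplication by a monomial.
\end{description}
\end{lem}

\begin{proof}
Near $\bz=0$ the denominators are sums $\sum_{e\in C}\zeta_e$ with $C$
connected. Let $L$ be the smallest member of $U$ containing all ends of lines of
$C$; if there is none, read $L=V$ and $\xi_L=\zeta$. The maximal members below
$L$ are disjoint and $C$ is connected, so some line of $C$ lies in none of them.
This line carries $\xi_L$. Every line of $C$ carries either $\xi_L$ or a
variable of modulus less than $\epsilon|\xi_L|$. For $\epsilon|E|\le\frac12$ the
sum therefore has modulus at least $|\xi_L|/2$.
\end{proof}

\section{The Terms of the Formula}

Let $\pp$ and $\rp=1-\pp$ denote the principal and the regular part of a Laurent
series at $0$. If $u$ is holomorphic on a punctured disc, then for small $r$
\[
-(\pp u)(\zeta)=\oint_{|\xi|=r<|\zeta|}
\frac{u(\xi)\,d\xi}{2\pi i\,(\xi-\zeta)} .
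\]

\begin{defn}[Forest Term]\label{def:term}
For a forest $U$ put
\begin{equation}\label{eq:term}
R_Ut_\Gamma(\zeta)=\oint t_\Gamma(\bx^U)
\prod_{I\in U}\frac{d\xi_I}{2\pi i\,(\xi_I-\xi_{I^+})},
\end{equation}
integrated over the circles $|\xi_I|=(\epsilon/2)^{n+1-|I|}|\zeta|$.
\end{defn}

By Cauchy's theorem any other radii satisfying \eqref{eq:domain} give the same
value. Integrating from small members to large ones shows that $R_U$ is the
ordered product $\prod_{I\in U}R_I$ of the introduction. By Fubini's theorem the
order of disjoint members does not matter. By [N] the result is meromorphic at
$\zeta=0$. For $n\ge2$ and a normal forest $U$ we have
\begin{equation}\label{eq:top}
R_{U\cup\{V\}}t_\Gamma=-\pp R_Ut_\Gamma .
\end{equation}

\chapter{The Epstein-Glaser Forest Formula}\label{ch:ff}

Of the regularization, the first two sections use only translation invariance
and the properties [C], [P] and [N]. They therefore apply to any other analytic
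regularization with these properties; note that [N] merely gives a meaning to
the terms \eqref{eq:term}. For a given graph we take one $\epsilon$ which works
for all its subgraphs and is smaller than the radius of holomorphy in [C].

\section{Cancellation of Crossing Forests}

Fix a splitting $V=A\,\dot\cup\,B$. A subset of $V$ is \emph{crossing} if it
meets both $A$ and $B$.

\begin{lem}[Cancellation]\label{lem:cancel}
Let $X$ be a non-empty set of crossing subsets. The sum of $R_Ut_\Gamma$ over
all forests whose set of crossing members is $X$ vanishes on $\Omega_{AB}$.
\end{lem}

\begin{proof}
Choose a minimal $I\in X$ and put $J=I\cap A$, $K=I\cap B$. Every other member
of a forest in the sum is disjoint from $I$, or contains $I$, or lies in $J$ or
in $K$. It is therefore nested with or disjoint from each of $J$ and $K$. So the
forests in the sum fall into groups
\[
U,\qquad U\cup\{J\},\qquad U\cup\{K\},\qquad U\cup\{J,K\},
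\]
where $U$ contains neither $J$ nor $K$. If $J$ or $K$ is a single vertex, omit
the forests which contain it. We show that each group sums to zero.

The variables $\zeta$ and $\xi_L$, $L\not\subseteq I$, enter all integrals
\eqref{eq:term} of the group in the same way. Keep them fixed, and put
$r=\epsilon|\xi_{I^+}|$. Test with $f\in\D(\Omega_{AB})$, so that by [C] the
amplitude becomes $\langle t_A\otimes t_B,g\rangle$. We look at the three
factors in turn.

All crossing pairs in $I$ carry the variable $\xi_I$. So $g=g(\xi_I)$ does not
depend on the variables of the smaller members, and it is holomorphic on the
whole disc $|\xi_I|<r$.

The variables of the members inside $J$ occur only in $t_A$. Write down $t_A$
with the variables of the forest $U\cup\{J\}$, integrate over those of the
members strictly inside $J$, and call the result $u(\xi_J)$. It does not involve
$\xi_I$. It is holomorphic for $0<|\xi_J|<r$, by [N] for $\Gamma_A$. Indeed, the
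traces $L\cap A$ with at least two elements form a forest of $A$. Each carries
the variable of the smallest member with that trace, so the inequalities
\eqref{eq:domain} are inherited, and the variable following $\xi_J$ has modulus
at least $|\xi_{I^+}|$. If $J$ is a single vertex, $u$ is simply constant.
Define $v(\xi_K)$ from $t_B$ in the same way.

For the forest $U$, the integrations strictly inside $I$ now yield
$\langle u(\xi_I)\otimes v(\xi_I),g(\xi_I)\rangle$. Adding $J$ to the forest
replaces $u$ by $-\pp u$, and adding $K$ replaces $v$ by $-\pp v$. The sum over
the group is therefore
\[
\big\langle(\rp u)(\xi_I)\otimes(\rp v)(\xi_I),\,g(\xi_I)\big\rangle .
\]
This is holomorphic on $|\xi_I|<r$, and so is the kernel
$(\xi_I-\xi_{I^+})^{-1}$. The integral over $\xi_I$ vanishes.
\end{proof}

\section{Proof of the Forest Formula}

Define the renormalized amplitude, the prepared amplitude and the counterterm by
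\[
t^{\ren}_\Gamma=\sum_{U}R_Ut_\Gamma,\qquad
t^{\prep}_\Gamma=\sum_{U\text{ normal}}R_Ut_\Gamma,\qquad
z_\Gamma=\sum_{U\text{ full}}R_Ut_\Gamma .
\]
For a single vertex, $t^{\ren}_\Gamma=1$, and we set $z_\Gamma=1$.

\begin{thm}[Forest Formula]\label{thm:main}
Let $\Gamma$ be a graph with $n\ge2$ vertices.
\begin{enumerate}
\item[(a)] \emph{Finiteness.} $t^{\ren}_\Gamma=\rp t^{\prep}_\Gamma$ is
holomorphic at $\zeta=0$. Outside the large diagonal, that is, where all $x_i$
are distinct, it equals $t_\Gamma(\zeta,\dots,\zeta)$.
\item[(b)] \emph{Causality.} For every splitting and all small $\zeta$,
including $\zeta=0$,
\[
t^{\ren}_\Gamma=w_{AB}\cdot(t^{\ren}_A\otimes t^{\ren}_B)
\quad\text{on }\Omega_{AB}.
\]
\item[(c)] \emph{Scaling.} $\sd t^{\ren}_\Gamma(0)\le\sigma_\Gamma$.
\item[(d)] \emph{Locality.} There are polynomials $c_\beta$ such that
\[
z_\Gamma(\zeta)=-\pp t^{\prep}_\Gamma(\zeta)
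=\sum_{|\beta|\le\dv\Gamma}c_\beta(1/\zeta)\,\partial^\beta\delta .
\]
\end{enumerate}
Thus $t^{\ren}_\Gamma$ is a finite regularization, and its values at $\zeta=0$
solve the Epstein-Glaser recursion.
\end{thm}

\begin{proof}
(a) By \eqref{eq:top}, $z_\Gamma=-\pp t^{\prep}_\Gamma$, hence
$t^{\ren}_\Gamma=\rp t^{\prep}_\Gamma$. Outside the large diagonal, repeated use
of [C] shows that $t_\Gamma$ is holomorphic at $\bz=0$. There only the empty
forest contributes.

(b) By Lemma~\ref{lem:cancel}, only forests without crossing members contribute
on $\Omega_{AB}$. These are the unions of a forest $U_A$ of $A$ and a forest
$U_B$ of $B$. For them all crossing pairs carry $\zeta$, so \eqref{eq:term}
equals $w_{AB}\cdot(R_{U_A}t_A\otimes R_{U_B}t_B)$. Summing gives (b) for
$\zeta\ne0$, and both sides are holomorphic at $0$ by (a).

(c) Each Laurent coefficient of $R_Ut_\Gamma$ is an integral of $t_\Gamma$,
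against a scalar kernel, over a torus in \eqref{eq:domain}. The torus may be
taken arbitrarily close to $\bz=0$. By [P] the coefficient has scaling degree at
most $\sigma_\Gamma$.

(d) The set $V$ is crossing for every splitting. By Lemma~\ref{lem:cancel},
$z_\Gamma$ vanishes on every $\Omega_{AB}$, so it is supported at the origin of
$\mathbb{R}^N$. It has finitely many Laurent coefficients. By the proof of (c),
they contain $\partial^\beta\delta$ only if $N+|\beta|\le\sigma_\Gamma$.
\end{proof}

\begin{rem}
The definition of a regularization in \cite[Sec.~I.4]{Kel10} asks that the limit
agree with the canonical extension on test functions vanishing to order
$\dv\Gamma$ at the origin. This is contained in (b) and (c). Let $t_0$ be the
distribution on $\mathbb{R}^N\setminus\{0\}$ which (b) prescribes at $\zeta=0$.
For $|\beta|>\dv\Gamma$, the distribution $x^\beta t^{\ren}_\Gamma(0)$ extends
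$x^\beta t_0$ and has scaling degree less than $N$. There is only one such
extension, and these extensions are what defines the canonical one. By (d) the
same limit is obtained from $t^{\prep}_\Gamma$ on these test functions.
\end{rem}

\section{Time-Ordered Products and Counterterms}

We return to functionals. Put
\[
\Sm^{(n)}_{\zeta,\ren}=\sum_UR_U\Sm^{(n)}_{\bz},\qquad
Z^{(1)}=\mathrm{id},\qquad
Z^{(n)}=\sum_{U\text{ full}}R_U\Sm^{(n)}_{\bz}\quad(n\ge2).
\]
The recursion from which the earlier proofs start now appears as a consequence.

\begin{cor}[Forest Formula for the $\Sm$-Matrix]\label{cor:S}
The maps $\Sm^{(n)}_{\zeta,\ren}$ are holomorphic at $\zeta=0$. Their values
there are symmetric, causal, $\varphi$-local and field independent time-ordered
products. The maps $Z^{(n)}$ take local functionals to local functionals. With
$\Ptn$ running over the partitions of $V=\{1,\dots,n\}$,
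\begin{equation}\label{eq:SZ}
\Sm^{(n)}_{\zeta,\ren}=\sum_{\Ptn}\Sm^{(|\Ptn|)}_{\mu,\zeta}\circ
\bigotimes_{I\in\Ptn}Z^{(|I|)},
\end{equation}
and for $n\ge2$, $Z^{(n)}$ is minus the principal part of the sum over
$\Ptn\ne\{V\}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the terms \eqref{eq:terms}. Finiteness follows
from (a). Symmetry holds because the set of forests is invariant under
permutations. The subtractions change only the numerical distributions, which do
not depend on $\varphi$; this gives field independence and $\varphi$-locality.
Causality is (b) summed over graphs, since the lines in $w_{AB}$ at $\zeta=0$
are the contractions of the product $\star$. By (d), $Z^{(n)}$ is an integral of
derivatives of the $f_i$ taken at a single point, so it is local. Graphs with an
isolated vertex $i$ do not contribute to it, because their $z_\Gamma$ is
independent of $x_i$ and supported on the thin diagonal.

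For \eqref{eq:SZ}, sort the forests by the partition $\Ptn$ which consists of
their maximal members and the remaining single vertices. Lines between different
blocks then carry $\zeta$. By the position of the poles in
Proposition~\ref{prop:amp}, each forest term continues holomorphically to
$\Im\zeta>0$, the inner circles being taken small enough. If moreover $\Re\zeta$
is very negative, the product $\omega$ of the lines between blocks is as often
differentiable as we please. Then
$t_\Gamma=\omega\cdot\bigotimes_{I\in\Ptn}t_I$, by continuation in the inner
parameters over a bounded region. The forests belonging to $\Ptn$ therefore sum
to $\omega\cdot\bigotimes_{I\in\Ptn}z_{\Gamma_I}$. By the Leibniz rule, the sum
of these expressions over all graphs is the term $\Ptn$ of \eqref{eq:SZ}. The
identity theorem carries this equality back to small $\zeta$. The last assertion
follows from \eqref{eq:top}, since the normal forests are those with
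$\Ptn\ne\{V\}$.
\end{proof}

\section{Forests and Chains of Partitions}

Keller indexes his sum by chains $\Ptn_0<\Ptn_1<\dots<\Ptn_k$ of partitions of
$V$, where $k\ge0$ and $\Ptn_0$ is the finest partition. The blocks with at
least two elements which occur in a chain form a forest. Let $T_\Ptn$ take the
principal part in every such block of $\Ptn$.

\begin{cor}[Partition Form]\label{cor:chains}
We have
\[
t^{\ren}_\Gamma=\sum_{\Ptn_0<\dots<\Ptn_k}
(-T_{\Ptn_k})\cdots(-T_{\Ptn_1})\,t_\Gamma .
\]
\end{cor}

\begin{proof}
Since $\pp$ is idempotent, a chain with forest $U$ contributes
$(-1)^{k+|U|}R_Ut_\Gamma$. Let $m(U)$ be the sum of $(-1)^k$ over these chains.
We must show $m(U)=(-1)^{|U|}$, which is clear for $U=\emptyset$. Otherwise the
non-trivial blocks of $\Ptn_k$ are the maximal members of $U$. Deleting $\Ptn_k$
gives a bijection onto the chains with forest $U\setminus Y$, where $Y$ runs
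over the non-empty sets of maximal members. By induction on $|U|$,
\[
m(U)=-\sum_{Y\ne\emptyset}(-1)^{|U|-|Y|}=(-1)^{|U|}.\qedhere
\]
\end{proof}

\begin{rem}[Signs]\label{rem:sign}
In \cite{Kel10} the operator $-T_\Ptn$ is printed with one minus sign for each
non-trivial block, rather than one for each partition. With that convention each
forest has to be counted once, as $R_U$. This is how the sum is treated in the
proof given there, and it is the formulation of \cite{DFKR14} and of
Theorem~\ref{thm:main}.

If one keeps the printed signs and counts all chains separately, the sum is
still finite and still equals $t_\Gamma$ outside the large diagonal, by the
proof of (a). But locality fails at $n=4$. Three chains have the forest
$U=\{\{1,2\},\{3,4\}\}$, and they then contribute $R_U-R_U-R_U$ instead of
$R_U$. Take $d=4$ and the graph with two lines joining $1$ to $2$ and two
joining $3$ to $4$. Its counterterm acquires the extra term $2\,q\otimes q$,
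where $q=\pp(H_F^\zeta)^2$ is a non-zero multiple of $\delta$. This term is not
supported on the thin diagonal.
\end{rem}

\chapter*{Conclusion}

The forest formula follows from a single cancellation. Once the regularized
amplitude factorizes across a causal splitting, every forest with a crossing
member belongs to a group of at most four whose sum is zero. The argument does
not need to know that the subtractions at lower orders are local or causal, only
that a regular part has no pole. This is why no induction is required. The
existence of renormalized time-ordered products and the recursion for the
counterterms, which the earlier proofs take as their starting point, are
obtained here as consequences.

\renewcommand{\bibname}{References}
\end{document}
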